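\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\varepsilon}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\vol{\operatorname{vol}}
\def\re{\operatorname{Re}}

\title[The Bergman metric of $\mathbb C$-convex domains]
{The Bergman metric of $\mathbb C$-convex domains in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a $\mathbb C$-convex domain in $\mathbb C^n$ without complex lines, the
ratio of the Bergman and Carath\'eodory metrics is shown to be $O(n^{3/2})$,
and $O(n^{5/4})$ if the domain is bounded and $C^2$-smooth. We also find the
optimal dependence on $n$ in the comparison of the Bergman and Kobayashi
distances above the scale $n^{-1}\log^2n$, and the optimal exponential rate
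in the geometric lower bound for the Bergman kernel.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\DD$ denote the unit disc and let $D\subset\CC^n$, $n\ge2$, be a domain.
We write $\gamma_D$ and $\kappa_D$ for its Carath\'eodory and Kobayashi
metrics. The Bergman kernel on the diagonal and the Bergman metric are
$$K_D(z)=\sup\{|f(z)|^2:\|f\|_D\le1\},\qquad
B_D(z;X)=\frac{M_D(z;X)}{\sqrt{K_D(z)}},$$
where $M_D(z;X)=\sup\{|\partial_Xf(z)|:\|f\|_D\le1,\ f(z)=0\}$. Here $f$ is
holomorphic on $D$, $\|f\|_D$ is its $L^2$-norm and $\partial_Xf=f'X$.
Further, $c_D$, $k_D$, $b_D$ stand for the Carath\'eodory, Kobayashi and
Bergman distances, $l_D$ for the Lempert function, and $G_a$ for the
pluricomplex Green function of $D$ with pole at $a$. They are normalized so
that (cf. \cite{JP})
$$\tanh c_D(a,z)\le e^{G_a(z)}\le\tanh l_D(a,z).$$
The letters $C,c$ without subscripts denote positive \emph{absolute}
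constants, which may change from line to line.

The domain $D$ is \emph{$\CC$-convex} if its non-empty sections by complex
lines are connected and simply connected (cf. \cite{APS,Hor}). Let
$\mathcal C_n$ be the class of $\CC$-convex domains in $\CC^n$ that contain
no complex line, and put $d_D(z,X)=\sup\{r>0:z+r\DD X\subset D\}$. Nikolov,
Pflug and Zwonek \cite[Proposition 1]{NPZ} proved that for $D\in\mathcal C_n$
and $X\ne0$
\begin{equation}\label{npz1}
\tfrac14\le\gamma_D(z;X)d_D(z,X)\le\kappa_D(z;X)d_D(z,X)\le1.
\end{equation}
Their main theorem, obtained earlier for convex domains in \cite{NP}, is
\begin{equation}\label{npz2}
B_D(z;X)d_D(z,X)\le c_n,\qquad c_n=n2^n\sqrt{2^{n-1}(2n+2)!/3}.
\end{equation}
Note that $\log c_n\sim n\log n$. An estimate of this type also follows from
the lower bounds for the squeezing function in \cite{NA,BN}, but its constant
is at least exponential in $n$.

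\smallskip
{\bf (A)} Our main result replaces $c_n$ by a small power of $n$. Call $D$ a
\emph{Lempert domain} if $c_D=l_D$. By \cite{Lem,Jac}, every bounded
$\CC$-convex domain with $C^2$ boundary is a Lempert domain, and hence so is
every increasing union of such domains.

\begin{theorem}\label{main}
If $D\in\mathcal C_n$, $z\in D$ and $X\neq0$, then
$$B_D(z;X)d_D(z,X)\le Cn^{3/2}.$$
If, in addition, $D$ is a Lempert domain, then
$$B_D(z;X)d_D(z,X)\le Cn^{5/4}.$$
By \eqref{npz1}, the same bounds hold for $B_D/\gamma_D$.
\end{theorem}

No exponent below $1$ is possible. Indeed, on $\{|z_1|+\dots+|z_n|<1\}$ one
has $d_D(0,e_1)=1$ and $B_D^2(0;e_1)=(n+1)(2n+1)/3$ (see the values of $K_D$
and $M_D$ in \cite{NPZ}). For convex domains, this example is extremal up to
a factor smaller than $\sqrt{3/2}$.

\begin{proposition}\label{convex}
If $D\in\mathcal C_n$ is convex, then
$$B_D(z;X)d_D(z,X)\le\sqrt{n(n+1)}.$$
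\end{proposition}

We have not been able to decide whether the exponent in Theorem \ref{main}
can be lowered to $1$ on the whole class $\mathcal C_n$.

\smallskip
{\bf (B)} For the integrated form of \eqref{npz2} we do obtain the optimal
order on all of $\mathcal C_n$, except at very small distances. The first
step is a Harnack inequality.

\begin{theorem}\label{harnack}
If $D\in\mathcal C_n$, $z\in D$ and $|\lambda|<d_D(z,X)/4$, then
$$K_D(z+\lambda X)\le Cn\left(1-\frac{4|\lambda|}{d_D(z,X)}\right)^{-2n-2}K_D(z).$$
\end{theorem}

For convex domains one has the sharp factor $(1-|\lambda|/d_D(z,X))^{-2n}$;
in fact, $K_D^{-1/2n}$ is then concave \cite{Xio}. The sharp factor comes
from homotheties of $D$ into itself, which a $\CC$-convex domain need not
have.

\begin{theorem}\label{distance}
Let $D\in\mathcal C_n$, $z,w\in D$ and $k=k_D(z,w)$. Then
$$b_D(z,w)\le C\big(\sqrt{nk}+\sqrt n\,k+\log n\big).$$
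Conversely, for any $k\ge C/n$ there are a bounded convex domain
$D\subset\CC^n$ and points $z,w\in D$ such that $k_D(z,w)=k$ and
$b_D(z,w)\ge c(\sqrt{nk}+\sqrt n\,k)$.
\end{theorem}

Thus the upper bound is optimal, up to an absolute factor, for every
$k\ge Cn^{-1}\log^2n$. It also shows that the linear estimate
$b_D\le Cnk_D$ holds as soon as $k_D\ge n^{-1}\log n$, and that
$b_D\le C\sqrt n\,k_D$ if $k_D\ge1$.

\smallskip
{\bf (C)} The proof of \eqref{npz2} in \cite{NPZ} rests on the inequality
$$K_D(z)p_D^2(z)\ge(16\pi)^{-n}.$$
Here $p_D(z)=d_1\cdots d_n$ is defined as follows. Set $H_0=\CC^n$. Given
$H_{j-1}$, choose a point $a^j\in(z+H_{j-1})\setminus D$ nearest to $z$, put
$d_j=|a^j-z|$, and let $H_j$ be the orthogonal complement of $a^j-z$ in
$H_{j-1}$. For convex domains $16$ can be improved to $4$ \cite{NP}. It turns
out that, up to a subexponential factor, convexity is not needed for this.

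\begin{theorem}\label{kernel}
If $D\in\mathcal C_n$ and $z\in D$, then
$$K_D(z)p_D^2(z)\ge(4\pi)^{-n}\exp(-Cn^{1/3}\log n).$$
\end{theorem}

The number $4\pi$ is optimal, since the left-hand side equals $(4\pi)^{-n}$
for a product of half-planes.

\smallskip
{\bf (D)} Theorems \ref{main} and \ref{harnack} follow from two
dimension-free estimates. For $a\ne z$ in $D\in\mathcal C_n$, let $L$ be the
complex line through these points and put $\omega_a(z)=k_{D\cap L}(a,z)$.

\begin{proposition}\label{slice}
If $D\in\mathcal C_n$, then $\omega_a\le\pi^2/(4|G_a|)$. If, in addition, $D$
is a Lempert domain, then $\omega_a\le\pi^2/(4\sqrt{2|G_a|})$.
\end{proposition}

Let $R_a=\sum_j(z_j-a_j)\partial/\partial z_j$. The operator $n+R_a$ is
injective on $\mathcal O(D)$, as Taylor series at $a$ show. It is also
surjective, with
$$(n+R_a)^{-1}f(z)=\int_0^1f(a+t(z-a))t^{n-1}dt.$$
The integral is taken along any path in the simply connected domain
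$\{t\in\CC:a+t(z-a)\in D\}$, and it is holomorphic in $(a,z)\in D\times D$.
For a fixed $X\ne0$ define
$$T_a=\partial_X(n+R_a)^{-1}.$$

\begin{proposition}\label{operator}
If $D\in\mathcal C_n$, $a\in D$ and $f\in\mathcal O(D)$, then
$$\int_D\frac{|T_af|^2}{1+\omega_a}\,dV\le\frac{C\|f\|_D^2}{d_D^2(a,X)}.$$
\end{proposition}

The operator $T_a$ is a variant of Leibenzon's divisors for the Gleason
problem. Integration along paths in the sections of a $\CC$-convex domain is
a known device; see \cite{LW} and \cite{APS}. We also use Koebe's square root
transformation and a monotonicity argument of Berndtsson and Lempert
\cite{BL}.

\section{Proofs}

We shall use the following properties of a $\CC$-convex domain $D$ (cf.
\cite{APS,Hor}). It is simply connected, and so is its image under any
non-zero linear functional. Every point outside $D$ lies on a complex
hyperplane missing $D$; in particular, $D$ is pseudoconvex. If
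$D\in\mathcal C_n$, then $D$ is biholomorphic to a bounded domain (cf.
\cite{NPZ}).

Assume that $0\in D\in\mathcal C_n$. Write $p\cdot z=\sum p_jz_j$ and set
$$P=\{p\in\CC^n:p\cdot z\ne1\text{ for all }z\in D\},\qquad
h(z)=\max_{p\in P}|p\cdot z|.$$
Then $P$ is compact, $0\in P$, and
$D=\{z:p\cdot z\ne1\text{ for all }p\in P\}$. Moreover, $h$ is a norm and
$h(X)=1/d_D(0,X)$. For $p\in P\setminus\{0\}$ the simply connected domain
$p\cdot D$ omits $1$. Koebe's one-quarter and growth theorems, applied to its
Riemann map, give
\begin{equation}\label{growth}
h(z)\le\frac{4t}{(1-t)^2},\quad\text{where }
t=\min\{e^{G_0(z)},\tanh k_D(0,z)\}.
\end{equation}

Denote by $s_p(z)$ the branch of $\sqrt{1-p\cdot z}$ on $D$ with $s_p(0)=1$.
It is continuous on $P\times D$.

\begin{lemma}\label{roots}
Let $p,q\in P$ and $z,a\in D$. Then $s_p(z)s_q(a)+s_q(z)s_p(a)\ne0$.
Moreover, if $h(X)\le1$, then
$$|(p-q)\cdot X|\le8\left|1+\frac{s_p(z)}{s_q(z)}\right|.$$
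\end{lemma}

\begin{proof}
The function $\phi=s_p/s_q$ has no zeros, and $\phi^2$ is linear fractional.
If $z\ne a$ and $\phi^2(z)=\phi^2(a)$, then $\phi^2$ is constant on the line
through $z$ and $a$. This line meets $D$ in a connected set, so
$\phi(z)=\phi(a)$. Hence $\phi(z)\ne-\phi(a)$ for all $z,a\in D$, which is
the first assertion.

If $(p-q)\cdot X\ne0$, then $\lambda\mapsto\phi(\lambda X)$ is univalent on
$\DD$, with derivative $(q-p)\cdot X/2$ at $0$. Its image contains the disc
with center $1$ and radius $|(p-q)\cdot X|/8$, and it omits $-\phi(z)$.
\end{proof}

Next we describe the section of $D$ through $0$ and a point
$z=\zeta/x_0\in D$, where $\zeta\in\CC^n\setminus\{0\}$ and
$x_0\in\CC\setminus\{0\}$. Set
$$E=\{p\cdot\zeta:p\in P\},\qquad\Omega=\widehat\CC\setminus E.$$
The map $x\mapsto\zeta/x$ takes $\Omega$ conformally onto $D\cap\CC z$. So
$E$ is a non-degenerate continuum containing $0$. Let $\Phi$ be the conformal
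map of $\{t\in\widehat\CC:|t|>1\}$ onto $\Omega$ such that
$\Phi(\infty)=\infty$ and $x_0=\Phi(r)$ with $r>1$. Put
$\Gamma=\Phi([r,\infty))$. We have
\begin{equation}\label{omega}
\omega_0(z)=\frac12\log\frac{r+1}{r-1}.
\end{equation}

By Lemma \ref{roots}, the compact set $S=\{s_p(z):p\in P\}$ is disjoint from
$-S$. Therefore $\Pi(s)=x_0(1-s^2)$ maps $S$ homeomorphically onto $E$, and
$A=\widehat\CC\setminus(S\cup-S)$ is the double cover of $\Omega$ branched
over $x_0$ and $\infty$. So $\Phi$ lifts to a conformal map onto $A$ from
$$A'=\{\sigma\in\widehat\CC:|\sigma^2+r|>1\}.$$
This is the exterior of two ovals, which are interchanged by complex
conjugation. Its upper half is mapped by $\sigma^2+r$ onto the Gr\"otzsch
ring $\{|t|>1\}\setminus[r,\infty)$. As usual, the modulus of
$\{1<|t|<e^m\}$ is $m$, and that of the Gr\"otzsch ring is denoted by
$\mu(1/r)$. The symmetry of $A'$ yields two facts:
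\begin{itemize}
\item[(i)] $A$ is a ring of modulus $2\mu(1/r)$;
\item[(ii)] the continuous function $u$ on $\widehat\CC$ that is harmonic on
$A$ and equals $\pm1$ on $\pm S$ vanishes on $\Pi^{-1}(\Gamma)$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{slice}]
We may assume that $a=0$. Let
$I(\sigma)=-\iint\log|s-t|\,d\sigma(s)d\sigma(t)$ be the logarithmic energy.
If $\nu_1,\nu_2$ are probability measures on two disjoint compact sets in
$\CC$, then $I(\nu_1-\nu_2)\in[0,\infty]$ (cf. \cite{ST}). By Bagby's theorem
\cite{Bag}, if these sets are non-degenerate continua whose complement is a
ring, then the minimum of $I(\nu_1-\nu_2)$ equals the modulus of the ring,
and it is attained by a unique pair.

For the sets $S$ and $-S$, uniqueness implies that $\nu_2$ is the image
$\check\nu_1$ of $\nu_1$ under $s\mapsto-s$. Choose a probability measure
$\nu$ on $P$ whose image under $p\mapsto s_p(z)$ is $\nu_1$. For
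$z',a'\in D$ define
$$U(z',a')=\iint\log\left|
\frac{s_p(z')s_q(a')-s_q(z')s_p(a')}{s_p(z')s_q(a')+s_q(z')s_p(a')}
\right|d\nu(p)d\nu(q).$$
By Lemma \ref{roots} the denominator does not vanish on $P^2\times D^2$.
Hence $U$ is plurisubharmonic on $D\times D$, and locally
$U(z',a')\le\log|z'-a'|+O(1)$. If $\nu'$ is the image of $\nu$ under
$p\mapsto s_p(z')/s_p(a')$, then $U(z',a')=-\frac12I(\nu'-\check\nu')$. Thus
$U\le0$ and, by (i), $U(z,0)=-\mu(1/r)$.

The classical relations $\mu(t)\ge\log(1/t)$ and
$\mu(t)\mu\big(\frac{1-t}{1+t}\big)=\pi^2/2$ (cf. \cite[Chapter II]{LV}),
together with \eqref{omega}, give
$$\omega_0(z)\le\frac12\mu\left(\frac{r-1}{r+1}\right)
=\frac{\pi^2}{4|U(z,0)|}.$$
Since $U(\cdot,0)\le G_0$ by the definition of the Green function, the first
estimate follows.

Let now $\varphi\in\mathcal O(\DD,D)$ satisfy $\varphi(-t)=0$ and
$\varphi(t)=z$, where $0<t<1$. The function
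$U(\varphi(\lambda),\varphi(-\lambda))$ is subharmonic and non-positive on
$\DD$, and it has a logarithmic pole at $0$. So it does not exceed
$\log|\lambda|$, whence $U(z,0)\le\log t$. Taking the infimum over $\varphi$,
we get this inequality for $t=\tanh(l_D(0,z)/2)$. On a Lempert domain,
$$e^{|G_0(z)|}=\coth l_D(0,z)=\cosh(\log t)\le e^{(\log t)^2/2}.$$
Therefore $|U(z,0)|\ge\sqrt{2|G_0(z)|}$, which proves the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{operator}]
After an affine change of coordinates and a rescaling of $X$, we have $a=0$,
$X=e_1$ and $h(e_1)=\max_P|p_1|=1$.

\smallskip
\emph{Step 1. Reduction to two variables.} On $D\setminus\{z_n=0\}$ use the
coordinates $(x,y,y')\in\CC\times\CC\times\CC^{n-2}$ given by $z=\zeta/x$,
$\zeta=(y,y',1)$. The Jacobian is $\pm x^{-n-1}$. Put $g=(n+R_0)^{-1}f$ and
$$F=x^{-n-1}f(\zeta/x),\qquad H=x^{-n-1}(T_0f)(\zeta/x).$$
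The derivatives of $x^{-n}g(\zeta/x)$ in $x$ and $y$ are $-F$ and $H$. Hence
\begin{equation}\label{closed}
\partial_xH=-\partial_yF,\qquad F,H\to0\ \text{ as }x\to\infty.
\end{equation}
Fix $y'$. For $\xi=(x,y)$ write $\ell_p(\xi)=x-p\cdot(y,y',1)$, and let
$$W=\{\xi\in\CC^2:\ell_p(\xi)\ne0\text{ for all }p\in P\}.$$
By Fubini's theorem, it suffices to show that
\begin{equation}\label{two}
\int_W\frac{|H|^2}{1+\omega_0}\le C\int_W|F|^2.
\end{equation}

\emph{Step 2. Local quantities.} For $\xi\in W$ consider the norm
$$N_\xi(v)=\max_{p\in P}\frac{|v_1-p_1v_2|}{|\ell_p(\xi)|},\qquad v\in\CC^2,$$
and its open unit ball $I_\xi$. If $N_\xi(\xi'-\xi)\le t<1$, then
$|\ell_p(\xi')/\ell_p(\xi)-1|\le t$ for all $p$. Thus $\xi'\in W$ and
\begin{equation}\label{comp}
(1-t)I_\xi\subset I_{\xi'}\subset(1+t)I_\xi.
\end{equation}
Define $\delta(\xi)$ and $\tau(\xi)$ by
$$1/\delta(\xi)=N_\xi(1,0),\qquad
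1/\tau(\xi)=\min_{\alpha\in\CC}N_\xi(\alpha,1).$$
Note that $\delta(\xi)=\dist(x,E)$. Since $|p_1|\le1$ on $P$, we have
$\tau\ge\delta$, and the minimum is attained at some $\alpha(\xi)$ with
$|\alpha(\xi)|\le1$. Finally, let
$$m(\xi)^2=\frac1{\vol I_\xi}\int_{\xi+\frac12I_\xi}|F|^2.$$
If $\xi'\in\xi+\frac12I_\xi$, then \eqref{comp} gives $\xi\in\xi'+I_{\xi'}$
and $\vol I_{\xi'}\le C\vol I_\xi$. So, by Fubini's theorem,
\begin{equation}\label{average}
\int_Wm^2\le C\int_W|F|^2.
\end{equation}
If $\xi'\in\xi+\frac1{16}I_\xi$ and $\eta\in\xi+\frac18I_\xi$, then
$\eta+\frac14I_{\xi'}\subset\xi'+\frac12I_{\xi'}$. The mean value inequality
on the former set shows that
\begin{equation}\label{sup}
F^*(\xi):=\sup_{\xi+\frac18I_\xi}|F|\le Cm(\xi'),\qquad
\xi'\in\xi+\tfrac1{16}I_\xi.
\end{equation}

From now on we fix $y$ as well and regard all these quantities as functions
of $x\in\CC\setminus E$. Take $x_0\in\CC\setminus E$, and let
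$\Phi,r,\Gamma,S,u$ be associated with $z=\zeta/x_0$ as above. Put
$\rho=|\Phi'(\infty)|$. This is the capacity of $E$, so $\rho\le\diam E$. The
one-quarter theorem, applied to $\Phi$ and to $\Phi^{-1}$, gives
\begin{equation}\label{koebe}
\tfrac14\le\frac{\delta(\Phi(t))}{(t-1)|\Phi'(t)|}\le4,\qquad t>1.
\end{equation}
We also have $|\Phi'(t)|\ge\rho(1-t^{-2})$ and, since $\Phi$ omits $0$,
$|\Phi(t)|\le\rho(t+1)^2/t$ (cf. \cite{Pom}). Hence
\begin{equation}\label{far}
|\Phi(t)|\le4\rho t\quad(t>1),\qquad
\delta(\Phi(t))\ge c\rho t\quad(t\ge2).
\end{equation}

\emph{Step 3. The geometric estimate.} We claim that
\begin{equation}\label{key}
|x-x_0|\le C\tau(x),\qquad x\in\Gamma.
\end{equation}
Let $x=\Phi(t)$ with $t\ge r$, and write $d=|x-x_0|$, $\delta=\delta(x)$.
Since $\tau\ge\delta$, we may assume that $d/\delta$ exceeds a large absolute
constant. By \eqref{far}, $d\le8\rho t$, and this forces $t<2$. Thus
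$\diam E\ge d/16$. So the continuum $E$ meets every circle with center $x$
and radius between $\delta$ and $100\delta$.

Let $\sigma(x')$ be a branch of $\sqrt{1-x'/x_0}$ on the disc $|x'-x|<d$. If
$x_p:=p\cdot\zeta$ lies in this disc, then $s_p(z)=\pm\sigma(x_p)$; call this
sign the sign of $p$. The function $u\circ\sigma$ is bounded by $1$, harmonic
off $E$, and equal at $x_p$ to the sign of $p$. By (ii) it vanishes at $x$.
On the other hand, by Beurling's projection theorem (cf. \cite{GM}), the
harmonic measure at $x$ of the circle $|x'-x|=100\delta$ in
$\{|x'-x|<100\delta\}\setminus E$ is at most
$\frac4\pi\arctan\frac1{10}<\frac12$. Therefore both signs occur: there are
$q^+,q^-\in P$, of signs $+$ and $-$, with $|x_{q^\pm}-x|\le100\delta$.

On the disc $|x'-x|<d/2$ we have $|\sigma'/\sigma|\le1/d$. If $x_p,x_q$ lie
in this disc and $p,q$ have opposite signs, then Lemma \ref{roots} gives
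$$|p_1-q_1|\le8\left|1-\frac{\sigma(x_p)}{\sigma(x_q)}\right|
\le\frac{C|x_p-x_q|}d.$$
In particular, $|q_1^+-q_1^-|\le C\delta/d$. Now let $p\in P$ be arbitrary,
and recall that $|x_p-x|\ge\delta$. If $|x_p-x|<d/2$, we compare $p$ with
the point $q^\pm$ of the opposite sign and obtain
$$|p_1-q_1^+|\le C|x_p-x|/d.$$
If $|x_p-x|\ge d/2$, the same inequality holds because $|p_1-q_1^+|\le2$.
Hence $N_{(x,y)}(q_1^+,1)\le C/d$, which proves \eqref{key}.

\smallskip
\emph{Step 4. Integration along $\Gamma$.} Let $\eps=1/100$ and, for
$j\ge0$, set
$$t_j=1+(1+\eps)^j(r-1),\qquad x_j=\Phi(t_j),$$
$$Q_j=\Phi\big(\{t:|t-t_j|<\eps(t_j-1)/3\}\big).$$
Write $\delta_j,\tau_j,\alpha_j,F_j^*$ for the values at $x_j$. The sets
$Q_j$ are pairwise disjoint. By \eqref{koebe} and the growth theorem on the
disc $|t-t_j|<t_j-1$, the area of $Q_j$ is at least $c\delta_j^2$, and both
$Q_j$ and $x_{j+1}$ lie in the disc $|x-x_j|<\delta_j/16$. On this disc
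$\delta$ and $\tau$ are comparable to $\delta_j$ and $\tau_j$, by
\eqref{comp}.

Put $Y_j=H(x_j)-\alpha_jF(x_j)$. By \eqref{closed}, $Y_j\to0$ and
$$Y_j-Y_{j+1}=\int_{[x_j,x_{j+1}]}(\partial_y+\alpha_j\partial_x)F\,dx
+(\alpha_{j+1}-\alpha_j)F(x_{j+1}).$$
By Cauchy's inequality the integrand is bounded by $16F_j^*/\tau_j$. Choosing
$p\in P$ with $|x_j-x_p|=\delta_j$, we also get
$$|\alpha_{j+1}-\alpha_j|\le|\alpha_{j+1}-p_1|+|\alpha_j-p_1|
\le C\delta_j/\tau_j.$$
Thus, with $\beta_j=F_j^*\delta_j/\tau_j$,
$$|H(x_0)|\le|F(x_0)|+C\sum_{j\ge0}\beta_j,\qquad
\beta_j^2\le C\int_{Q_j}\frac{m^2}{\tau^2},$$
where the second inequality follows from \eqref{sup}.

By \eqref{omega}, there are at most $C(1+\omega_0(z))$ indices with $t_j<2$.
The Cauchy--Schwarz inequality and \eqref{key} give
$$\Big(\sum_{t_j<2}\beta_j\Big)^2\le C(1+\omega_0(z))
\int_{\{x:|x-x_0|\le C\tau(x)\}}\frac{m^2}{\tau^2}.$$
For the remaining indices, \eqref{far} yields
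$\sum_{t_j\ge2}1/\delta_j\le C/(\rho r)\le C/|x_0|$. Since $\tau\ge\delta$,
$$\Big(\sum_{t_j\ge2}\beta_j\Big)^2
\le\frac C{|x_0|}\sum_{t_j\ge2}\delta_j\beta_j^2
\le\frac C{|x_0|}\int_{\{x:|x_0|\le C\delta(x)\}}\frac{m^2}\delta.$$
Altogether,
$$\frac{|H(x_0)|^2}{1+\omega_0(z)}\le C|F(x_0)|^2
+C\int_{\CC\setminus E}J(x,x_0)m(x)^2dA(x),$$
where $dA$ is the area measure and
$$J(x,x_0)=\frac{\mathbf 1_{\{|x-x_0|\le C\tau(x)\}}}{\tau(x)^2}
+\frac{\mathbf 1_{\{|x_0|\le C\delta(x)\}}}{|x_0|\delta(x)}.$$
For each $x$ we have $\int_\CC J(x,x_0)dA(x_0)\le C$. Integrating in $x_0$
and $y$ and using \eqref{average}, we obtain \eqref{two}.
\end{proof}

The next lemma is due to Berndtsson and Lempert \cite{BL}. We include its
short proof.

\begin{lemma}\label{mono}
If $0\in D\in\mathcal C_n$ and $g\in\mathcal O(D)$, then
$$|g(0)|^2\le e^2K_D(0)\int_{\{G_0<-1/n\}}|g|^2dV.$$
\end{lemma}

\begin{proof}
Put $D_s=\{G_0<s\}$. The set $\{(z,s)\in D\times\CC:G_0(z)<\re s\}$ is
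pseudoconvex. By Berndtsson's theorem \cite{Ber}, the logarithm of the
Bergman kernel of its fibers at $0$ is subharmonic in $s$. So
$\log K_{D_s}(0)+2ns$ is a convex function of the real variable $s$. It is
bounded above as $s\to-\infty$, since $D_s$ then contains a ball about $0$ of
radius proportional to $e^s$. Hence it is non-decreasing, and
$K_{D_{-1/n}}(0)\le e^2K_D(0)$.
\end{proof}

Observe that $T_0$ acts on homogeneous polynomials of degree $j$ as
$\partial_X/(n+j)$. Therefore
\begin{equation}\label{jets}
T_0^jf(0)=\frac{\partial_X^jf(0)}{(n+1)\cdots(n+j)},\qquad j\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $z=0$ and $d_D(0,X)=1$. Let $\Lambda$ be the supremum of
$1+\omega_0$ on $\{G_0<-1/n\}$. By \eqref{jets}, Lemma \ref{mono} and
Proposition \ref{operator},
$$|\partial_Xf(0)|^2=(n+1)^2|T_0f(0)|^2\le Cn^2\Lambda K_D(0)\|f\|_D^2.$$
Hence $B_D(0;X)\le Cn\sqrt\Lambda$. By Proposition \ref{slice},
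$\Lambda\le Cn$ in general, and $\Lambda\le C\sqrt n$ on a Lempert domain.
\end{proof}

\begin{proof}[Proof of Proposition \ref{convex}]
By exhaustion we may assume that $D$ is bounded and smooth. Let $z=0$ and
$d_D(0,X)=1$. Take $f$ with $\|f\|_D=1$ and $\partial_Xf(0)\ne0$. The
function $g=T_0f$ satisfies $(n+1+R_0)g=\partial_Xf$. For $0<r<1$ put
$$\phi(r)=\int_{rD}|g|^2,\qquad\psi(r)=\int_{rD}|f|^2.$$
If $\nu$ is the outer unit normal to $\partial(rD)$, the divergence theorem
gives
$$r\phi'(r)=\int_{\partial(rD)}|g|^2\re\langle z,\nu\rangle
=2\re\int_{rD}(ng+R_0g)\bar g.$$
Consequently,
$$r\phi'+2\phi=2\re\int_{rD}(\partial_Xf)\bar g
=\re\int_{\partial(rD)}f\bar g\,\langle X,\nu\rangle.$$
Since $rD$ is convex and contains $r\DD X$, we have
$r|\langle X,\nu\rangle|\le\re\langle z,\nu\rangle$ on $\partial(rD)$. So the
last integral is at most $\sqrt{\phi'\psi'}$ in modulus, and
$$\psi'\ge r^2\phi'+4r\phi+\frac{4\phi^2}{\phi'}
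\ge\Big(1-\frac1{n^2}\Big)r^2\phi'+4\Big(1+\frac1n\Big)r\phi.$$
Now integrate over $(0,1)$ and use $\phi(r)\ge r^{2n}|g(0)|^2/K_D(0)$:
$$1\ge\Big(1-\frac1{n^2}\Big)\phi(1)+2\Big(1+\frac1n\Big)^2\int_0^1r\phi\,dr
\ge\frac{n+1}n\cdot\frac{|g(0)|^2}{K_D(0)}.$$
By \eqref{jets}, this means that $|\partial_Xf(0)|^2\le n(n+1)K_D(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
Let again $z=0$ and $d_D(0,X)=1$. We first show that
\begin{equation}\label{poles}
G_a\le-\frac1{8n}\ \text{ on }\{G_0<-1/n\},\quad\text{if }h(a)\le\tfrac14.
\end{equation}
Since $D\supset a+\{h<3/4\}$, we have $G_a\le-\log2$ on $\{h<1/8\}$. By
\eqref{growth}, $G_0\ge-4$ on $\{h\ge1/10\}$. So $8G_a<G_0$ on the shell
$\{1/10\le h<1/8\}$. Hence the function equal to $G_0$ on $\{h<1/8\}$ and to
$\max\{G_0,8G_a\}$ elsewhere is negative and plurisubharmonic, with a
logarithmic pole at $0$. It cannot exceed $G_0$. Thus $8G_a\le G_0$ on
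$\{h\ge1/8\}$, and \eqref{poles} follows.

Let $\|f\|_D\le1$ and $|\lambda|\le1/4$. Then $d_D(\lambda X,X)\ge3/4$.
Combining \eqref{poles}, Propositions \ref{slice} and \ref{operator} for
$a=\lambda X$, and Lemma \ref{mono}, we get
$$|T_{\lambda X}f(0)|\le C\sqrt{nK_D(0)}.$$
Since $n+R_{\lambda X}=(1-\lambda T_0)(n+R_0)$, we have
$T_{\lambda X}=T_0+\lambda T_{\lambda X}T_0$. Iterating, we see that the
holomorphic function $\lambda\mapsto T_{\lambda X}f(0)$ has the Taylor series
$\sum_{j\ge0}\lambda^jT_0^{j+1}f(0)$. By Cauchy's inequalities,
$$|T_0^jf(0)|\le C4^j\sqrt{nK_D(0)},\qquad j\ge1,$$
and this is clear for $j=0$. Now \eqref{jets} gives, for $|\lambda|<1/4$,
$$|f(\lambda X)|\le\sum_{j\ge0}\binom{n+j}j|\lambda|^j|T_0^jf(0)|
\le\frac{C\sqrt{nK_D(0)}}{(1-4|\lambda|)^{n+1}}.$$
It remains to take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distance}]
We may assume that $z=0$ and $w=rX$, where $r>0$ and $h(X)=1$. By
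\eqref{growth} there is an absolute constant $k_0>0$ such that
$r\le\min\{Ck,1/50\}$ if $k\le k_0$. Consider this case first.

Put $B(\lambda)=B_D(\lambda X;X)$ and $v(\lambda)=\log K_D(\lambda X)$, so
that $\Delta v=4B^2$. By Theorem \ref{harnack},
$v(\lambda)-v(0)\le C(\log n+n|\lambda|)$ for $|\lambda|\le1/8$. Jensen's
formula then gives
\begin{equation}\label{mass}
\int_{|\lambda|<s}B^2dA\le C(\log n+ns),\qquad 0<s\le1/16.
\end{equation}
We claim that
\begin{equation}\label{pencil}
\int_{|\lambda|<r}\frac{B(\lambda)}{|\lambda|}\,dA\le C(\log n+\sqrt{nr}).
\end{equation}
By Theorem \ref{main}, the part where $|\lambda|<n^{-2}$ contributes at most
$C$. By \eqref{mass} and the Cauchy--Schwarz inequality, the part where
$n^{-2}\le|\lambda|\le n^{-1}\log n$ contributes at most $C\log n$. In the
same way, a ring $s/2\le|\lambda|<s$ with $s=2^{-j}r\ge n^{-1}\log n$
contributes at most $C\sqrt{ns}$. Summation proves \eqref{pencil}.

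Since $d_D(w,X)\ge49/50$, the same argument gives \eqref{pencil} with
$B(r+\lambda)$ in place of $B(\lambda)$. For $|\eta-r/2|<r/2$, join $0$ to
$w$ by the broken line with vertex $\eta X$. In polar coordinates one sees
that the mean over $\eta$ of its Bergman length does not exceed the sum of
these two integrals. Hence $b_D(z,w)\le C(\log n+\sqrt{nk})$.

If $k>k_0$, we use that $k_D$ is an inner distance. The points $z,w$ can be
joined by a chain of at most $Ck$ steps of Kobayashi length at most $k_0$.
Each step contributes at most $C\sqrt n$, so $b_D(z,w)\le C\sqrt n\,k$.

We turn to the converse. For $k\ge1/2$ take the unit ball, where
$b_D=\sqrt{n+1}\,k_D$. For $C/n\le k\le1/2$ take
$$D=\{(z_1,z')\in\CC\times\CC^{n-1}:|z_1|+|z'|^2<1\}$$
and the points $0$ and $re_1$, where $r=\tanh k$. This domain is the image of
the ball under $(z_1,z')\mapsto(z_1^2,z')$. The transformation rule for
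proper maps (cf. \cite{JP}) gives, with $t=|z_1|/(1-|z'|^2)$,
$$K_D=\frac{n!}{4\pi^n(1-|z'|^2)^{n+2}}\cdot
\frac{(1-t)^{-n-1}-(1+t)^{-n-1}}t.$$
Write the logarithm of the last factor as $\chi(\log t)$. That factor is a
power series in $t$ with non-negative coefficients, so $\chi$ is convex and
increasing. The functions $\log t$ and $-\log(1-|z'|^2)$ are
plurisubharmonic. Therefore, where $z_1\neq0$, the Bergman length element is
at least $\frac12\sqrt{\chi''(\log t)}\,|d\log t|$. For $1/n\le t\le1/2$,
\begin{align*}
\chi''(\log t)&=\frac{(n+1)t}{(1-t)^2}
+\Big(t\frac d{dt}\Big)^2\log\Big(1-\Big(\frac{1-t}{1+t}\Big)^{n+1}\Big)\\
&\ge nt-C(nt)^2e^{-2nt}.
\end{align*}
This is at least $nt/2$ once $nt$ exceeds an absolute constant. Along any
path from $0$ to $re_1$, the variable $t$ runs through $[r/2,r]$. Hence
$b_D(0,re_1)\ge c\sqrt{nr}\ge c\sqrt{nk}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
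After a translation and a unitary map, $z=0$ and $a^j=d_je_j$. Choose
$p^j\in P$ with $p^j\cdot a^j=1$, and put $p^0=0$. Since $D$ contains the
ball of radius $d_j$ in $H_{j-1}$, the restriction of $p^j$ to $H_{j-1}$ has
norm at most $1/d_j$. So this restriction is $X\mapsto X_j/d_j$. Thus the
linear map $X\mapsto(p^1\cdot X,\dots,p^n\cdot X)$ is triangular, with
determinant $1/p_D(0)$.

Let $p,q\in P$. The projective map $z\mapsto z/(1-q\cdot z)$ is tangent to
the identity at $0$. It takes $D$ biholomorphically onto a $\CC$-convex
domain on which the functional $p-q$ omits $1$. Applying \eqref{npz1} to that
domain, we get
$$|(p-q)\cdot X|\le4\gamma_D(0;X).$$
By \cite[Theorem 2]{BZ}, on a pseudoconvex domain $1/K_D(0)$ is at most the
volume of the Azukawa indicatrix at $0$. This indicatrix is contained in
$\{X:\gamma_D(0;X)<1\}$. It follows that $K_D(0)p_D^2(0)\ge1/\vol V$, where
$$V=\{w\in\CC^n:\diam\{w_0,w_1,\dots,w_n\}\le4\},\qquad w_0:=0.$$

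To estimate $\vol V$, fix an integer $m\ge2$ and put
$\theta_l=e^{i\pi l/m}$, $1\le l\le m$. For $w\in V$ choose indices
$j_l\in\{0,\dots,n\}$ that minimize $\re(\theta_lw_j)$. Then all the $w_j$
lie in the polygon
$$Q=\bigcap_{l=1}^m\{\lambda\in\CC:0\le\re(\theta_l(\lambda-w_{j_l}))\le4\}.$$
Its diameter is at most $4/\cos\frac\pi{2m}$. By the isodiametric inequality,
its area is at most $4\pi/\cos^2\frac\pi{2m}$. There are $(n+1)^m$ choices of
the indices. Each selected variable $w_{j_l}$ lies in a fixed disc of area
$16\pi$, and together they determine $Q$. By Fubini's theorem,
$$\vol V\le\frac{(4n+4)^m(4\pi)^n}{\cos^{2n}\frac\pi{2m}}
\le(4\pi)^n\exp\big(C(m\log n+n/m^2)\big).$$
Taking $m=\lceil n^{1/3}\rceil$ completes the proof.
\end{proof}

\noindent{\bf Remark.} The gap between Theorem \ref{main} and a linear bound
comes only from the weight $1+\omega_a$ in Proposition \ref{operator}. It
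cannot be closed by sharpening Proposition \ref{slice}. Indeed, for
$D=\{\re z_1<1,\ \re z_2<1\}$ and $z=(is,-is)$, $s>0$, one has
$\omega_0(z)=\pi s/4$ and $|G_0(z)|=\frac12\log(1+4s^{-2})$. So the order
$|G_a|^{-1/2}$ is already attained on a convex domain.

\end{document}
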